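# Entropy production and susceptibility at exceptional points of non-reciprocal polar active mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-reciprocal alignment can turn a flocking mixture into a rotating one, through a transition at a critical exceptional point. Simulations by Kreienkamp and Klapp indicate that the informatic entropy production rate of such a mixture follows the susceptibility of its polarization, and a linearized field theory supports this qualitatively. Here we prove quantitative relations between the two for the nonlinear particle dynamics. The susceptibility bounds the entropy production rate from below, with an optimal prefactor, for any particle number $N$, interaction range, and coupling strength. For global alignment with weak interspecies couplings, we also determine the steady-state alignment contribution across the transition. It is bounded in the flocking states, of order $\sqrt N$ at the exceptional points, and of order $N$ in the chiral state. One explicit scaling function joins these regimes, and near the exceptional points the ratio of entropy production to susceptibility converges to a constant given by Bessel functions. The scaling function is monotonic, so an exceptional point alone does not produce a peak.

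## I. INTRODUCTION

How strongly a fluctuating system violates time-reversal symmetry is measured by its entropy production rate [1]. In active matter, this rate is widely used to distinguish collective states and to characterize the transitions between them [2].

Non-reciprocal interactions add a type of transition that has no equilibrium counterpart. At a critical exceptional point (EP), a damped mode merges with a Goldstone mode, and a static ordered state starts to move [3]. For conserved scalar fields, Suchanek, Kroy, and Loos [4] and Alston, Cocconi, and Bertrand [5] studied such transitions by expanding in the noise strength. In the moving phase, the entropy production rate is inversely proportional to the noise strength. In the static phase, it diverges toward the EP together with a susceptibility [4]. Exact results are also available for a few aligning particles [6] and for linear models [7].

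Kreienkamp and Klapp [8] took up this question for polar active mixtures. In their simulations, the entropy production rate and the susceptibility of the polarization vector rise and fall together, and both peak near the EPs of a continuum theory. They further showed that the rate of the linearized, spatially uniform field theory is a linear combination of field susceptibilities. As they point out, these susceptibilities differ from the simulated one, so the explanation is qualitative.

Linearization and expansion in the noise both fail at the EP itself, where the linear restoring force vanishes. For other mean-field transitions, the corresponding regime is better understood. Dawson [9] derived quartic fluctuations at an equilibrium critical point. Guislain and Bertin [10] studied the finite-size scaling of entropy production at the onset of oscillations in spin models.

Two questions remain. Does the particle dynamics enforce a quantitative relation between entropy production and the measured susceptibility? And what is the steady-state entropy production rate at an EP, and on the way through it?

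We answer the first question with an inequality for the model of Ref. [8], including self-propulsion, repulsion, and a finite alignment range. We answer the second for global alignment, the particle counterpart of the uniform field theory, with weak but fixed interspecies couplings. There we obtain the full finite-size scaling function, and the inequality is sharpened to an asymptotic proportionality. The proofs use no moment closure and no noise added by hand.

## II. RESULTS AND DISCUSSION

### A. Model

Two species $a=A,B$, each with $N$ particles, move in a periodic box according to [8]

$$
\dot{\mathbf r}_j=v_0\mathbf p_j+\mathbf F_j+\sqrt{2D_t}\,\boldsymbol\xi_j,\qquad 
\dot\theta_j=\mathcal T_j+\sqrt{2D_r}\,\eta_j. \tag{1}
$$

Here $\mathbf p_j=(\cos\theta_j,\sin\theta_j)$, the force $\mathbf F_j$ derives from a pair potential, and the noises are independent unit white noises. A particle of species $a$ feels the torque

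$$
\mathcal T_j=\sum_b\sum_{k\in b}g_{ab}\,\Theta(|\mathbf r_j-\mathbf r_k|)\sin(\theta_k-\theta_j),
$$

where $\Theta$ restricts the range of alignment. We take the potential and $\Theta$ to be smooth. None of our constants depends on how a hard core or a sharp cutoff is smoothed. There is then a unique steady state, with a smooth positive density $\Psi$ and average $\langle\cdot\rangle$.

We write the polarization as the complex number $P_a=N^{-1}\sum_{j\in a}e^{i\theta_j}$. The susceptibility measured in Ref. [8] is its fluctuation about a moving mean,

$$
\chi_a=N\Big\langle\Big|P_a(t)-\frac1{t_{\rm av}}\int_{t-t_{\rm av}}^tP_a(t')\,dt'\Big|^2\Big\rangle. \tag{2}
$$

#### 1. Global alignment and continuum description

Alignment is global if $\Theta=1$ throughout the box. The angles then evolve independently of the positions. In this case we set $g_{AA}=g_{BB}$ and keep the following couplings of order one as $N$ grows:

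$$
K=\frac{Ng_{AA}}{D_r},\qquad K_{AB}=\frac{Ng_{AB}}{D_r}=s+\varepsilon,\qquad K_{BA}=\frac{Ng_{BA}}{D_r}=s-\varepsilon. \tag{3}
$$

Varying $s$ at fixed non-reciprocity $\varepsilon$ gives the type of path along which EPs are crossed in Ref. [8].

For $N\to\infty$, with time in units of $1/D_r$, the angular distributions obey

$$
\partial_t\mu_a=\mu_a''-(v_a\mu_a)',\qquad v_a(\theta)={\rm Im}(h_ae^{-i\theta}),\qquad h_a=KP_a+K_{ab}P_b, \tag{4}
$$

where $b\neq a$ and $P_a=\int e^{i\theta}d\mu_a$. We will need two combinations of modified Bessel functions,

$$
R(\kappa)=I_1(\kappa)/I_0(\kappa),\qquad M(\kappa)=1-I_0(\kappa)^{-2}. \tag{5}
$$

An isolated species orders for $K>2$. Its distribution is then a rotated copy of $q(\theta)=e^{\kappa\cos\theta}/[2\pi I_0(\kappa)]$, where $\kappa$ is the positive solution of $\kappa=KR(\kappa)$. Strict concavity of $R$ gives $KR'(\kappa)<1$. We abbreviate $r=R(\kappa)$ and $m=M(\kappa)$.

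*All our statements on global alignment hold for any $K>2$, for $|s|<\lambda_0$ and $0<|\varepsilon|<\lambda_0$. The constant $\lambda_0>0$ depends only on $K$.*

#### 2. Exceptional points

Rotating states of two noisy populations are known from Refs. [3,11,12]. Appendices A and B derive the description needed here. Equation (4) has a stable flocking state for $s>s_c$, a stable antiflocking state for $s<-s_c$, and two stable chiral states of opposite handedness for $|s|<s_c$, where

$$
s_c=c\,\varepsilon^2+O(\varepsilon^4),\qquad c=\frac{2r^2}{[I_0(\kappa)^2-1]\,[1-KR'(\kappa)]}>0. \tag{6}
$$

The points $s=\pm s_c$ are critical EPs. At $s=s_c$, the field strengths $\kappa_a=|h_a|$ satisfy exactly

$$
\kappa_a=KR(\kappa_a)+K_{ab}R(\kappa_b),\qquad K_{BA}M(\kappa_A)+K_{AB}M(\kappa_B)=0. \tag{7}
$$

The other EP follows by turning all $B$-particles through $\pi$, which reverses the signs of $s$ and $\varepsilon$. We write $r_a=R(\kappa_a)$ and $m_a=M(\kappa_a)$ for the values at the EP under consideration.

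### B. Framework for the entropy production rate

As in Ref. [8], self-propulsion is odd under time reversal. With $k_B=1$, the informatic entropy production rate of the whole system is $\sigma=\sigma^{\rm trans}+\sigma^{\rm align}$, where

$$
\sigma^{\rm trans}=\frac1{D_t}\sum_j\langle\mathbf F_j\circ(\dot{\mathbf r}_j-v_0\mathbf p_j)\rangle,\qquad
\sigma^{\rm align}=\frac1{D_r}\sum_j\langle\mathcal T_j\circ\dot\theta_j\rangle. \tag{8}
$$

The products are of Stratonovich type.

Define the irreversible local velocities $\nu_j=\mathcal T_j-D_r\partial_{\theta_j}\ln\Psi$ and $\boldsymbol\nu_j^t=\mathbf F_j-D_t\nabla_j\ln\Psi$. In the averages (8), they replace $\dot\theta_j$ and $\dot{\mathbf r}_j-v_0\mathbf p_j$. This leads to the standard form [13]

$$
\sigma=\sum_j\big\langle \nu_j^2/D_r+|\boldsymbol\nu_j^t|^2/D_t\big\rangle. \tag{9}
$$

Indeed, the two expressions differ by $\sum_j\langle\nu_j\partial_{\theta_j}\ln\Psi+\boldsymbol\nu^t_j\cdot\nabla_j\ln\Psi\rangle$. Since the stationary current has no divergence, this equals $-v_0\sum_j\int\mathbf p_j\cdot\nabla_j\Psi=0$.

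### C. Lower bound from the susceptibility

Our first main result holds for all parameters of Eq. (1), any alignment range, any $N$, and any $t_{\rm av}>0$:

$$
\boxed{\;\sigma\ \ge\ \frac{4}{D_r\,t_{\rm av}^2}\sum_{a=A,B}\Big(\sqrt{\chi_a}-\sqrt{2D_rt_{\rm av}/3}\,\Big)_+^2\;} \tag{10}
$$

Here $(\cdot)_+$ denotes the positive part.

To prove it, integrate by parts in Eq. (2). This gives $\chi_a=N\langle|\Delta_a|^2\rangle$ with

$$
\Delta_a=\int_0^{t_{\rm av}}\frac{t}{t_{\rm av}}\,dP_a(t).
$$

Let $L$ be the generator of Eq. (1). The stationary trajectory read backward is again a diffusion, with the same noise strengths and with angular drift $\mathcal T_j-2\nu_j$ [14]. Call its generator $L^\dagger$. Itô's formula, applied in each direction of time, yields

$$
\Delta_a=\int_0^{t_{\rm av}}\frac{t}{t_{\rm av}}LP_a\,dt+Z=-\int_0^{t_{\rm av}}\frac{t}{t_{\rm av}}L^\dagger P_a\,dt+Z^\dagger, \tag{11}
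$$

where $Z$ and $Z^\dagger$ are stochastic integrals. Since $\sum_j|\partial_{\theta_j}P_a|^2=1/N$, each has mean square $2D_rt_{\rm av}/(3N)$.

We now average the two representations. The drift becomes

$$
\tfrac12(L-L^\dagger)P_a=\frac iN\sum_{j\in a}\nu_je^{i\theta_j},
$$

whose squared modulus is at most $N^{-1}\sum_{j\in a}\nu_j^2$. Minkowski's inequality and stationarity then give

$$
\sqrt{\chi_a}\le\frac{t_{\rm av}}2\Big(\sum_{j\in a}\langle\nu_j^2\rangle\Big)^{1/2}+\sqrt{2D_rt_{\rm av}/3}.
$$

Together with Eq. (9), this proves Eq. (10).

Averaging over the two directions of time is the decomposition of Lyons and Zheng [15]. Bounding a velocity by the entropy production is familiar from Ref. [16], and related estimates from correlation functions appear in Ref. [17]. Equation (10) applies these ideas to the observable that was actually simulated.

For example, Ref. [8] reports $\chi_B>120$ near one EP, with $t_{\rm av}=0.03$, $D_r=3\cdot2^{-1/3}$, and 5000 particles in total. For these values, Eq. (10) requires a rate above $40$ per particle. The rate reported there for reciprocal flocks is below $10$.

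### D. Entropy production rate across the exceptional points

We now turn to global alignment. The results of this section concern the true steady state, with the long-time limit taken before $N\to\infty$. They are proved in Appendices C–E.

#### 1. Flocking and chiral states

For fixed $|s|>s_c$, the rate $\sigma^{\rm align}$ stays bounded as $N\to\infty$. For fixed $|s|<s_c$, it is extensive:

$$
\lim_{N\to\infty}\frac{\sigma^{\rm align}}{ND_r}=\frac{2\varepsilon^2r^4}{m}\Big(1-\frac{s^2}{s_c^2}\Big)[1+O(\varepsilon)]. \tag{12}
$$

#### 2. Crossing an exceptional point

Let $\delta=s_c-|s|$, which is positive on the chiral side. Our second main result is that, at fixed $K$ and $\varepsilon$,

$$
\boxed{\;\frac{\sigma^{\rm align}}{D_r}\simeq\sqrt{N\alpha_f\alpha_c}\;\,G\Big(\delta\sqrt{N\alpha_c/\alpha_f}\Big)\;} \tag{13}
$$

The symbol $\simeq$ means that the ratio of the two sides tends to one as $N\to\infty$ and $\delta\to0$, *at any relative speed*. The scaling function is

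$$
G(x)=\frac{\int_{\mathbb R}u^2\,e^{xu^2/2-u^4/4}\,du}{\int_{\mathbb R}e^{xu^2/2-u^4/4}\,du}. \tag{14}
$$

The positive amplitudes $\alpha_f$ and $\alpha_c$ are defined in Eq. (E3), and they obey

$$
\alpha_f=\frac{2\varepsilon^2r^2}{m}[1+O(\varepsilon)],\qquad\alpha_c=\frac{4r^4}{mc}[1+O(\varepsilon)]. \tag{15}
$$

Laplace's method gives $G(x)\sim1/|x|$ for $x\to-\infty$ and $G(x)\sim x$ for $x\to+\infty$. Equation (13) therefore reduces to $\alpha_f/|\delta|$ on the flocking side and to $N\alpha_c\delta$ on the chiral side. These are the two types of behavior found for scalar fields in Refs. [4,5]. Here they also fix the entire crossover, whose width is of order $N^{-1/2}$. At the EP, the divergence is replaced by

$$
\frac{\sigma^{\rm align}}{D_r}\simeq\frac{2\,\Gamma(3/4)}{\Gamma(1/4)}\sqrt{N\alpha_f\alpha_c}. \tag{16}
$$

The derivative $G'(x)$ is half the variance of $u^2$ under the weight in Eq. (14), so $G$ is strictly increasing. The EP thus marks the onset of extensive entropy production, and the largest rates lie inside the chiral window.

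#### 3. Relation to the susceptibility

In the same limit as in Eq. (13), for either species and any fixed $t_{\rm av}>0$,

$$
\boxed{\;\frac{\sigma^{\rm align}}{\chi_a}\ \longrightarrow\ \frac{4\,(m_A+m_B)}{D_r\,t_{\rm av}^2\,r_a^2}\;} \tag{17}
$$

The susceptibility therefore has the same scaling function as the entropy production rate. Since $r_a$ determines $m_a$ through Eq. (5), the constant can be evaluated from $D_r$ and the measured polarizations, without knowing the couplings.

The origin of Eq. (17) is that the soft mode is the angle $\phi$ between the two flocks. A small $\phi$ makes both flocks turn at a rate $\Omega\propto\phi$. This rotation produces entropy at the rate $N(m_A+m_B)\Omega^2/D_r$. It also displaces $P_a$ from its moving mean by $r_a\Omega t_{\rm av}/2$. Both observables thus measure $N\langle\phi^2\rangle$.

Equation (17) also shows that the prefactor $4$ in Eq. (10) is optimal. Without repulsion, $\sigma=\sigma^{\rm align}$. At the EP, the ratio of the right side of Eq. (10) to the left side then tends to $(r_A^2+r_B^2)/(m_A+m_B)$. This is arbitrarily close to one for large $K$ and small $\varepsilon$.

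## III. CONCLUSION

We have turned the correspondence between entropy production and susceptibility observed in Ref. [8] into exact statements about the particle dynamics. In general, the susceptibility provides the lower bound (10). Near an EP of the globally aligning mixture, the two quantities become proportional, and both follow the scaling law (13).

The scaling law and the proportionality are proved only for global alignment and weak interspecies couplings. They do not predict the positions of the peaks simulated in Ref. [8]. The EPs used there come from a moment closure, and for large $K$ they differ from those of Eq. (4), whose chiral window is then exponentially narrow.

Our results do show that a peak is not a necessary consequence of an EP. Spatial structure is a natural candidate for the missing ingredient, since homogeneous chiral order breaks down in large systems with a finite alignment range [18]. How this changes the scaling law remains open.

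## Appendix A: Reduction of the continuum dynamics

In the appendices, $D_r=1$ and $\lambda=(s,\varepsilon)$. The positive constants $C$ and $\gamma$ may change from line to line.

Let $\mathcal P$ be the set of pairs $\mu=(\mu_A,\mu_B)$ of probability measures on the circle, and let $\Phi_t$ be the flow of Eq. (4). The set $\mathcal P$ is compact in the weak topology. On $\mathcal P$, this topology agrees with that of each Sobolev space $H^{-n}$, $n\ge1$. We write $\|\cdot\|$ and $\|\cdot\|_+$ for the norms of $H^{-6}$ and $H^{-5}$.

At $\lambda=0$ the species decouple, and two published results apply to each of them:

* Every solution with $P_a(0)\ne0$ converges to a rotated copy of $q$ [19].
* On perturbations of zero mass, the linearization about $q$ has a simple eigenvalue $0$ with eigenfunction $q'$. The rest of its spectrum consists of negative eigenvalues bounded away from $0$ [20].

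The eigenfunctions are smooth, so the spectrum is the same in every $H^{-n}$. We perturb around this situation, following the strategy of Ref. [21].

### 1. Coordinates

Let $\ell$ be the odd periodic function with $\ell'=1-e^{-\kappa\cos\theta}/I_0(\kappa)$. Direct calculation gives

$$
\ell''-\kappa\sin\theta\,\ell'=-\kappa\sin\theta,\qquad \int\ell'q=\int\ell'^2q=m,\qquad\int\ell'e^{i\theta}q=r. \tag{A1}
$$

Let $\mathbb T\subset\mathcal P$ be the torus of independently rotated copies of $q$. Near $\mathbb T$, the implicit function theorem defines a phase $\psi_a$ close to $\arg P_a$ by $\int\ell(\theta-\psi_a)\,d\mu_a=0$. We set

$$
\phi=\psi_B-\psi_A,\qquad y_a=\mu_a(\cdot+\psi_a)-q,
$$

so that $\int y_a=\int\ell y_a=0$. The map $\mu\mapsto(\phi,y)$ is $C^2$ from $H^{-3}$ to $S^1\times H^{-6}$. Differentiating the condition for $\psi_a$ gives

$$
\dot\psi_a=\frac{\int(\ell''+v_a\ell')(q+y_a)}{\int\ell'(q+y_a)},
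$$

with $v_a$ written in the frame of species $a$. By Eq. (A1), the term of the numerator linear in $y$ at $\lambda=0$ is $(Kr-\kappa)\int y_a\sin\theta=0$. Hence, up to $O(|\lambda|\|y\|+\|y\|^2)$,

$$
\dot\psi_A=K_{AB}\frac{r^2}m\sin\phi,\qquad\dot\psi_B=-K_{BA}\frac{r^2}m\sin\phi. \tag{A2}
$$

By rotational symmetry, $\phi$ and $y$ obey a closed system

$$
\dot\phi=F_1(\phi,y,\lambda),\qquad\dot y=-\mathcal Ay+F_2(\phi,y,\lambda). \tag{A3}
$$

Here $-\mathcal A$ is the uncoupled linearization. The constraint $\int\ell y_a=0$ is preserved by it and excludes $q'$, so $e^{-t\mathcal A}$ decays exponentially.

The term $F_2$ is a finite sum of first-order differential operators applied to $q$ or $y$. Their coefficients depend smoothly on $\phi$, $\lambda$, and finitely many integrals of $y$ against smooth functions. In particular, $F_2$ is smooth from $H^{-6}$ to $H^{-7}$. Both $F_1$ and $F_2$ vanish at $y=0$, $\lambda=0$, together with their $y$-derivatives.

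### 2. Invariant circle

After a cutoff in $y$, the nonlinearities in Eq. (A3) have small Lipschitz constants, uniformly in $\phi$. The global center manifold theorem for semilinear parabolic equations with parameters [22] therefore applies. For small $\lambda$, it provides an invariant graph $y=\bar y(\phi,\lambda)$ of any prescribed finite smoothness, with $\bar y(\phi,0)=0$. This graph contains every solution that stays in a fixed neighborhood of $y=0$ for all $t\in\mathbb R$.

The last property implies that the graph inherits the symmetries of Eq. (4). By invariance and parabolic smoothing, $\bar y$ has the same regularity in higher Sobolev norms. Thus $q+\bar y_a$ is a positive density. We call this graph the invariant circle.

The deviation $z=y-\bar y(\phi,\lambda)$ satisfies $\dot z=-\mathcal Az+Q$. The form of $F_1$ and $F_2$ gives $\|Q\|\le C(|\lambda|+\|z\|)\|z\|_+$. Define

$$
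W(z)=\int_0^\infty\|e^{-t\mathcal A}z\|_+^2\,dt.
$$

The operator $\mathcal A$ equals $-\partial_\theta^2$ up to lower-order terms. Along the linear flow, $d\|z\|^2/dt$ therefore lies between $-C\|z\|_+^2$ and $-\|z\|_+^2+C\|z\|^2$. Integrating and using the exponential decay shows that $W$ is comparable to $\|z\|^2$. Along the full flow, for small $\lambda$ and in a tube around $\mathbb T$ that does not depend on $\lambda$,

$$
\dot W\le-\|z\|_+^2+C\|z\|\,\|Q\|\le-\gamma W. \tag{A4}
$$

## Appendix B: Rotating states and exceptional points

### 1. Dynamics on the circle

On the invariant circle, write $\dot\phi=f(\phi)$ and $\dot\psi_A=\Omega(\phi)$. Both functions are odd by reflection symmetry, so they vanish at $0$ and $\pi$. Equation (A2) gives

$$
f=\Big[-\frac{2r^2}ms+O(|\lambda|^2)\Big]\sin\phi,\qquad\Omega=\Big[\frac{r^2}mK_{AB}+O(|\lambda|^2)\Big]\sin\phi. \tag{B1}
$$

By the implicit function theorem, the first bracket has a unique small zero $s=s_*(\phi,\varepsilon)$, and

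$$
f=\frac{2r^2}m[1+O(|\lambda|)]\,[s_*(\phi,\varepsilon)-s]\sin\phi. \tag{B2}
$$

Exchange of the species shows that $s_*$ is even in $\varepsilon$. Since $s_*(\phi,0)=0$, we have $s_*=\varepsilon^2s_2(\phi)+O(\varepsilon^4)$. This expansion may be differentiated in $\phi$.

To find $s_2$, take $0<\phi<\pi$ and $s=s_*(\phi,\varepsilon)$. The corresponding state rotates rigidly, with $\Omega\neq0$ by Eq. (B1). Measure $\theta$ from the direction of $h_a$, and put $\kappa_a=|h_a|$. The profile $\rho_a$ has a constant flux $j_a$ in the rotating frame:

$$
(-\kappa_a\sin\theta-\Omega)\rho_a-\rho_a'=j_a. \tag{B3}
$$

The normalized solution is unique and smooth in $(\kappa_a,\Omega)$. By reflection, $j_a$ is odd in $\Omega$ and $|P_a|=R(\kappa_a)+O(\Omega^2)$.

Multiplying Eq. (B3) by $e^{-\kappa_a\cos\theta}$ and integrating gives $2\pi j_a=-\Omega I_0(\kappa_a)^{-2}+O(\Omega^3)$. This is the familiar mobility in a cosine potential [23]. The mean torque is therefore

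$$
\int v_a\rho_a=\Omega+2\pi j_a=\Omega M_a,\qquad M_a=M(\kappa_a)+O(\Omega^2). \tag{B4}
$$

By the definition of $v_a$, the two mean torques also equal $K_{AB}\,{\rm Im}(\bar P_AP_B)$ and $-K_{BA}\,{\rm Im}(\bar P_AP_B)$. Consequently,

$$
K_{BA}M_A+K_{AB}M_B=0,\qquad\text{that is,}\qquad s\,(M_A+M_B)=\varepsilon\,(M_A-M_B). \tag{B5}
$$

The definition of $h_a$ gives $\kappa_{A,B}=KR(\kappa_{A,B})\pm\varepsilon r\cos\phi+O(\varepsilon^2)$, and thus

$$
\kappa_{A,B}=\kappa\pm\frac{\varepsilon r\cos\phi}{1-KR'(\kappa)}+O(\varepsilon^2).
$$

We insert this into Eq. (B5) and use $M'/M=2R/(I_0^2-1)$. The result is $s_2=c\cos\phi$, with $c$ as in Eq. (6).

Set $s_c=s_*(0,\varepsilon)$. Turning species $B$ through $\pi$ shows that $s_*(\pi,\varepsilon)=-s_c$. Because $s_*$ is even about $0$ and $\pi$,

$$
\partial_\phi s_*=-c\varepsilon^2\sin\phi\,[1+O(\varepsilon^2)],\qquad s_c\mp s_*=c\varepsilon^2(1\mp\cos\phi)[1+O(\varepsilon^2)]. \tag{B6}
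$$

Equations (B2) and (B6) determine the attracting set $\mathcal K$ on the circle. It is $\phi=0$ for $s\ge s_c$ and $\phi=\pi$ for $s\le-s_c$. For $|s|<s_c$, it consists of the two solutions of $s_*(\phi,\varepsilon)=s$. All but finitely many points of the circle converge to $\mathcal K$.

As $\phi\to0$ and $\delta=s_c-s\to0$, we have

$$
f=[1+o(1)]\,b_1\delta\phi-[1+o(1)]\,b_3\phi^3,\qquad\Omega=[1+o(1)]\,\Omega_1\phi. \tag{B7}
$$

Up to relative errors $O(\varepsilon)$, the coefficients are

$$
b_1=2r^2/m,\qquad b_3=b_1c\varepsilon^2/2,\qquad\Omega_1=\varepsilon r^2/m. \tag{B8}
$$

At $\delta=0$, the linearization $\dot\psi_A=\Omega_1\phi$, $\dot\phi=0$ is a Jordan block, so this point is a critical EP. Letting $\phi\to0$ in Eq. (B5) gives Eq. (7).

### 2. Entropy production of rotating states

Define

$$
\Sigma(\mu)=\sum_a\int(v_a^2+v_a')\,d\mu_a.
$$

For a rotating state, Eqs. (B3) and (B4) and $\int v_a\,d\theta=0$ give

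$$
\Sigma=\sum_a\int v_a(v_a\rho_a-\rho_a')=\Omega^2(M_A+M_B). \tag{B9}
$$

On the circle, $\Sigma$ is even in $\phi$. For every $s$, it vanishes at the static state $\phi=0$. Near the EP it thus has the form $[\Sigma_2+o(1)]\phi^2$. Evaluating it along $s=s_*(\phi,\varepsilon)$ with Eq. (B9) identifies

$$
\Sigma_2=\Omega_1^2\,(m_A+m_B). \tag{B10}
$$

## Appendix C: Localization of the steady state

Let $\pi_N$ be the stationary law of the pair of empirical angular distributions. We prove the following statement by an argument of Freidlin–Wentzell type [24].

*Let $\mathcal S\subset\mathcal P$ be compact and asymptotically stable for $\Phi_t$ at $\lambda=\lambda_*$. Let $\mathcal C\subset\mathcal P$ be compact. Suppose that the closure of each forward orbit from $\mathcal C$ meets the closure of the basin of $\mathcal S$. Then, for every neighborhood $U$ of $\mathcal S$ and all $\lambda$ sufficiently close to $\lambda_*$,*

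$$
\pi_N(\mathcal C\setminus U)\le Ce^{-\gamma N}. \tag{C1}
$$

### 1. Finite times

Add to $v_a$ a smooth deterministic control $w_a(t,\theta)$, which may be zero. Fix a time $t$ and an accuracy. Except with probability $Ce^{-\gamma N}$, the empirical measure at time $t$ agrees to this accuracy with the controlled flow of its initial value. The estimate is uniform in the initial configuration and in small $\lambda$.

To see this, compare with particles that have the same initial angles and noises but feel the deterministic fields of that flow [25]. These particles are independent, and their mean empirical measure is the flow itself. Let $\tilde P_a$ be their polarization. By Gronwall's inequality, the angles in the two systems differ by at most $C\int_0^t\sum_a|\tilde P_a-\mathbb E\tilde P_a|\,dt'$.

Hoeffding's inequality gives $\mathbb E\exp(\gamma N|\tilde P_a-\mathbb E\tilde P_a|^2)\le C$, and Jensen's inequality extends this to the time integral. Hoeffding's inequality also controls the finitely many Fourier modes that determine a measure to the given accuracy.

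### 2. Steering

Define the cost of a control as $\int\sum_a\max_\theta|w_a|^2\,dt$. If $\mu^0$ and $\mu^1$ are close, a control of small cost takes $\mu^0$ to $\Phi_2\mu^1$.

Indeed, for $1\le t\le2$, the densities $\Phi_t\mu^0$ and $\Phi_t\mu^1$ are smooth, uniformly positive, and close together with their derivatives. Pass from the first to the second by a convex combination $\mu$ with a smooth time-dependent weight. The residual $\partial_t\mu_a-\mu_a''+(v_a\mu_a)'$ is small and has zero integral. Its antiderivative in $\theta$, divided by $-\mu_a$, is the required control.

By hypothesis, the basin of $\mathcal S$ can therefore be reached from each point of $\mathcal C$ at arbitrarily small cost.

### 3. Balance of probability fluxes

Choose an open set $V$ with $\mathcal S\subset V\subset U$ and a time $t_0$ with $\Phi_{t_0}(\overline V)\subset V$. By the finite-time estimate, a configuration in $V$ lies outside $V$ after time $t_0$ with probability at most $Ce^{-\gamma_1N}$, for some $\gamma_1>0$.

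From each point of $\mathcal C$, a control of cost at most $\gamma_1$ leads into $V$. The same control works for nearby points and parameters. By compactness, finitely many controls suffice. After extending them by zero, we can take them to end in $\Phi_{t_0}(\overline V)$ at a common time $nt_0$.

For large $N$, the controlled particles are in $V$ at that time with probability at least $1/2$. By Girsanov's formula, their path law has relative entropy $\mathcal H\le N\gamma_1/4$ with respect to the uncontrolled law. Let $p$ be the uncontrolled probability of the same event. The entropy inequality $\mathcal H\ge\frac12\ln(1/p)-\ln2$ gives $p\ge\frac14e^{-\gamma_1N/2}$.

In the steady state, the fluxes into and out of $V$ over the time $nt_0$ are equal. Therefore

$$
\tfrac14e^{-\gamma_1N/2}\,\pi_N(\mathcal C\setminus V)\le nCe^{-\gamma_1N},
$$

which proves Eq. (C1).

### 4. Application

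First take $\lambda_*=0$, $\mathcal S=\mathbb T$, and $\mathcal C=\mathcal P$. The torus is asymptotically stable by Eq. (A4), and its basin is dense by Ref. [19]. For all small $\lambda$, a fixed thin tube around $\mathbb T$ thus carries all but an exponentially small probability.

Next take any small $\lambda_*$ with $\varepsilon\ne0$. Let $\mathcal C$ be the closed tube, and let $\mathcal S$ consist of $\mathcal K$ and its global rotations. In the tube, $z$ decays exponentially and $\dot\phi=f(\phi)+O(\|z\|)$. Near $\mathcal K$, the drift $f$ points strictly toward $\mathcal K$, so $\mathcal S$ is asymptotically stable. Every orbit from $\mathcal C$ accumulates on the invariant circle, and the whole circle lies in the closure of the basin. Equation (C1) applies again.

Together, the two steps show that $\pi_N$ concentrates exponentially on every neighborhood of $\mathcal K$, uniformly for parameters near $\lambda_*$.

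## Appendix D: Steady-state fluctuations

Fix $\varepsilon$, and consider a sequence with $N\to\infty$ along which $s$ converges. By symmetry we may assume $s\ge0$.

Appendix C and a diagonal argument give shrinking neighborhoods of $\mathcal K$ whose complements have probability at most $e^{-\sqrt N}$. We multiply all locally defined observables by a fixed smooth cutoff that equals one near $\mathcal K$. The observables used below, and their first two derivatives, are bounded by powers of $N$. The complements therefore contribute less than any power of $1/N$, and we omit these terms. For random quantities, $o(1)$ denotes a uniform bound on the shrinking neighborhoods.

For an observable $O(\mu)$ that is $C^2$ on $H^{-3}$, the chain rule gives the particle generator as

$$
LO=L_0O+\frac1N\sum_a\int D_a^2O[\partial_\theta\delta_\theta,\partial_\theta\delta_\theta]\,d\mu_a(\theta). \tag{D1}
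$$

Here $L_0$ is the derivative along Eq. (4), $D_a$ is the derivative with respect to $\mu_a$, and $\delta_\theta$ is the point mass at $\theta$. Stationarity gives $\langle LO\rangle=0$.

### 1. Damped modes

Taking $O=W^n$ and using Eq. (A4), we find $\langle W^n\rangle\le C_n\langle W^{n-1}\rangle/N$. Hence

$$
\zeta=\sqrt N\,\|z\|\quad\text{has bounded moments of every order.} \tag{D2}
$$

For the rest of this appendix, the limit of $s$ is at least $s_c$, so that $\phi$ concentrates at $0$. Taylor expansion about $\phi=0$, $z=0$, at the current value of $s$, gives

$$
\begin{aligned}
L_0\phi&=f(\phi)+e_0z+\phi\,e_1z+O(\phi^2\|z\|+\|z\|^2),\\
L_0z&=-\mathcal B_0z-\phi\,\mathcal B_1z+O(\phi^2\|z\|+\|z\|^2).
\end{aligned} \tag{D3}
$$

The second remainder is measured in $H^{-7}$. The functionals $e_0,e_1$ are bounded on $H^{-6}$, and $\mathcal B_1$ is bounded from $H^{-6}$ to $H^{-7}$. The operator $\mathcal B_0=\mathcal A+O(|\lambda|)$ has a bounded inverse from $H^{-7}$ to $H^{-5}$.

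For any bounded functional $e$ on $H^{-6}$, the choice $O=e\mathcal B_0^{-1}z$ now yields

$$
\langle ez\rangle=O\big(\langle|\phi|\,\|z\|\rangle+1/N\big). \tag{D4}
$$

### 2. Soft mode

Let $\delta\to0$. We remove the leading couplings of $\phi$ to $z$ with a perturbed test function [26]:

$$
X=\phi+k_0z+\phi\,k_1z,\qquad k_0=e_0\mathcal B_0^{-1},\qquad k_1=(e_1-k_0\mathcal B_1)\mathcal B_0^{-1}.
$$

Both $k_0$ and $k_1$ are bounded on $H^{-7}$. By Eq. (D3), the terms proportional to $z$ and to $\phi z$ cancel, apart from $f(\phi)k_1z$. Since $X-\phi=O(\|z\|)$, we obtain

$$
L_0X=f(X)+O\big((|\delta|+X^2)\|z\|+\|z\|^2\big). \tag{D5}
$$

For a smooth function $g$, Eq. (D1) gives

$$
Lg(X)=[L_0X+O(1/N)]\,g'(X)+\frac{\mathcal D}Ng''(X),\qquad\mathcal D=\sum_a\int(D_aX[\partial_\theta\delta_\theta])^2d\mu_a.
$$

By continuity, $\mathcal D=\mathcal D_0+o(1)$, where $\mathcal D_0$ is the value in the flocking state at the EP. At $\lambda=0$, each species contributes $\int\ell'^2q/m^2=1/m$. Hence

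$$
\mathcal D_0=2/m+O(\varepsilon). \tag{D6}
$$

We rescale according to

$$
X=\xi u,\qquad\xi=\Big(\frac{\mathcal D_0}{b_3N}\Big)^{1/4},\qquad x=\frac{b_1\delta}{b_3\xi^2},
$$

and divide the generator by $b_3\xi^2$. The error in the drift of $u$ is then at most

$$
C\big[\,|\delta|^{1/2}|x|^{1/2}\zeta+\xi u^2\zeta+\xi(1+\zeta^2)\big].
$$

Using $u^2\zeta\le|u|^3+\zeta^3$ and Eq. (B7), we arrive at

$$
\Big\langle\big\{[1+o(1)]xu-[1+o(1)]u^3+E\big\}g'(u)+[1+o(1)]g''(u)\Big\rangle=0, \tag{D7}
$$

where $|E|\le o(1)\,(1+|x|)^{1/2}(1+\zeta^3)$.

### 3. Second moment

Take $g=u^{2n}$ in Eq. (D7). This gives

$$
\begin{aligned}
\langle u^{2n+2}\rangle&\le C\big\langle (x)_+u^{2n}+u^{2n-2}+|E||u|^{2n-1}\big\rangle&&\text{for }x\ge-1,\\
|x|\langle u^{2n}\rangle&\le C\big\langle u^{2n-2}+|E||u|^{2n-1}\big\rangle&&\text{for }x<-1.
\end{aligned}
$$

By Hölder's inequality and Eq. (D2), all moments of $u/(1+|x|)^{1/2}$ are bounded in the first case. All moments of $|x|^{1/2}u$ are bounded in the second.

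We claim that $\langle u^2\rangle/G(x)\to1$. By passing to subsequences, it suffices to treat three cases.

*Finite limit $x\to x_\infty$.* In Eq. (D7), let $g'$ be any smooth function of compact support. Every limit law $\rho$ of $u$ then satisfies $\rho'=(x_\infty u-u^3)\rho$ in the sense of distributions. It is therefore the normalized weight of Eq. (14). The moment bounds give $\langle u^2\rangle\to G(x_\infty)$.

*Flocking side, $x\to-\infty$.* Take $g=u^2/2$. The moment bounds give $\langle u^4\rangle\to0$ and $\langle Eu\rangle\to0$. Hence $|x|\langle u^2\rangle\to1$.

*Chiral side, $x\to+\infty$.* Put $\tilde u=u/\sqrt x$. Apply Eq. (D7) to functions of $\tilde u$ and divide by $x$. This gives $\langle(\tilde u-\tilde u^3)g'(\tilde u)\rangle\to0$, so every limit law of $\tilde u$ is supported on $\{0,\pm1\}$.

To exclude mass at $0$, take $g=\frac12\ln(1+\hat u^2)$ with $\hat u=\sqrt x\,u=x\tilde u$. After division by $x$, Eq. (D7) gives

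$$
\Big\langle\frac{1+\hat u^4}{(1+\hat u^2)^2}-\frac{\tilde u^2\hat u^2}{1+\hat u^2}\Big\rangle\to0.
$$

On $|\tilde u|\ge1/2$, the integrand approaches $1-\tilde u^2$, whose contribution tends to zero. On $|\tilde u|<1/2$, the integrand is at least $1/4$. The probability of $|\tilde u|<1/2$ therefore tends to zero, and $\langle u^2\rangle/x\to1$.

This proves the claim. Moreover, $N\xi^2G(x)\ge\gamma/(N^{-1/2}+|\delta|)\to\infty$. The difference $X-\phi=O(\|z\|)$ is thus negligible in mean square, and

$$
\langle\phi^2\rangle\simeq\xi^2G(x),\qquad N\langle\phi^2\rangle\to\infty. \tag{D8}
$$

## Appendix E: Entropy production rate and susceptibility

### 1. Entropy production rate

Converting Eq. (8) to Itô form gives $\sigma^{\rm align}=\sum_j\langle\mathcal T_j^2+\partial_{\theta_j}\mathcal T_j\rangle$. Here $\mathcal T_j=v_a(\theta_j)$. Since a particle exerts no torque on itself, $\partial_{\theta_j}\mathcal T_j=v_a'(\theta_j)+K/N$. Thus

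$$
\sigma^{\rm align}=N\langle\Sigma\rangle+2K. \tag{E1}
$$

For fixed $|s|<s_c$, Appendix C shows that $\langle\Sigma\rangle$ converges to its value (B9) in the chiral states. Equations (B1) and (B6) then give Eq. (12).

Near $\phi=0$, we expand $\Sigma(\phi,z)=\Sigma(\phi,0)+ez+O(|\phi|\|z\|+\|z\|^2)$, with a bounded functional $e$. By Eqs. (D2) and (D4) and the Cauchy–Schwarz inequality,

$$
\sigma^{\rm align}=N\langle\Sigma(\phi,0)\rangle+O\big(\sqrt{N\langle\phi^2\rangle}+1\big). \tag{E2}
$$

For fixed $s>s_c$, we have $\phi f(\phi)\le-\gamma\phi^2$ near $0$. The identity $\langle L\phi^2\rangle=0$ then gives $\langle\phi^2\rangle\le C(\langle|\phi|\|z\|\rangle+1/N)$, and hence $\langle\phi^2\rangle=O(1/N)$. Since $\Sigma(\phi,0)=O(\phi^2)$, the rate is bounded.

For $\delta\to0$, Eqs. (B10), (D8), and (E2) give

$$
\sigma^{\rm align}\simeq N\Sigma_2\langle\phi^2\rangle\simeq N\Sigma_2\,\xi^2G(x).
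$$

This is Eq. (13), with

$$
\alpha_f=\Sigma_2\mathcal D_0/b_1,\qquad\alpha_c=\Sigma_2b_1/b_3. \tag{E3}
$$

Equations (B8), (B10), and (D6) yield the expansions (15).

### 2. Susceptibility

Again let $\delta\to0$. Since $P_a$ is linear in $\mu$, its drift is $J=LP_a=L_0P_a$. On the invariant circle, $P_a=e^{i\psi_a}\hat P_a(\phi)$ with $\hat P_a(0)\to r_a$. There we have

$$
J=e^{i\psi_a}\big(i\dot\psi_a\hat P_a+f\hat P_a'\big),\qquad\dot\psi_A=\Omega,\qquad\dot\psi_B=\Omega+f.
$$

Equation (B7) gives $\Omega=O(\phi)$ and $f=o(1)\,\phi$. Both $J$ and $L_0J$ are polynomials in finitely many Fourier modes, so leaving the circle changes them by $O(\|z\|)$. Consequently,

$$
J=e^{i\psi_a}[\,ir_a\Omega_1+o(1)]\,\phi+O(\|z\|),\qquad LJ=o(1)\,\phi+O(\|z\|+1/N).
$$

Over the fixed time $t_{\rm av}$, the martingale parts of $J$ and $P_a$ have mean square $O(1/N)$. By Eq. (D8), this is $o(\langle\phi^2\rangle)$. Itô's formula and stationarity therefore give $\langle|J(t)-J(0)|^2\rangle=o(\langle\phi^2\rangle)$, uniformly for $0\le t\le t_{\rm av}$.

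By the first representation in Eq. (11), $\Delta_a$ then equals $t_{\rm av}J(0)/2$, up to an error of mean square $o(\langle\phi^2\rangle)$. We conclude that

$$
\chi_a\simeq\tfrac14N\,t_{\rm av}^2\,r_a^2\,\Omega_1^2\langle\phi^2\rangle,\qquad\sigma^{\rm align}\simeq N(m_A+m_B)\,\Omega_1^2\langle\phi^2\rangle.
$$

Taking the ratio and restoring $D_r$ proves Eq. (17).
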